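\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,array}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Symp}{\mathbf{Sp}}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title[Generic sharp transitivity]{Generic sharp transitivity of
primitive\\ and of simple algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An action of an algebraic group $G$ on $X$ is generically sharply
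$n$-transitive if $X^n$ contains an open $G$-orbit with trivial
stabilizers. We find all primitive actions with this property, for
every $n\geqslant2$ and in every characteristic. They form two series:
projective groups acting on Grassmannians, indexed by the solutions of
a Pell equation, and affine groups acting on tensor products, indexed
by the solutions of an equation of Markov type. Without assuming
primitivity, we prove that a simple group admitting such an action has
type ${\sf A}$. This settles, for primitive actions and for simple
groups not of type ${\sf A}$, a classification problem stated by
{\sc Berkman} and {\sc Borovik}.
\end{abstract}

\maketitle

\section{\bf Introduction}

This paper concerns the following problem, stated by {\sc Berkman} and
{\sc Borovik} \cite[Problem~3]{BB} as a part of the program of
{\sc Borovik} and {\sc Cherlin} \cite{BC} on permutation groups of
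finite Morley rank.

\begin{problem}
For $n\geqslant 2$, determine the generically sharply $n$-transitive
actions of algebraic groups over algebraically closed fields of
arbitrary characteristic.
\end{problem}

Let $K$ be an algebraically closed field of characteristic
$p\geqslant0$. The terms have the following meaning.

\begin{definition}
Let a connected algebraic group $G$ act on an irreducible variety $X$.
The action is {\it generically regular} if there is an open orbit whose
points have trivial stabilizers in $G(K)$. It is {\it generically
$n$-transitive} if $G$ has an open orbit in $X^n$, and {\it generically
sharply $n$-transitive} if the action on $X^n$ is generically regular.
It is {\it primitive} if it is transitive and the stabilizer of a point
is maximal among the proper closed subgroups of $G$.
\end{definition}

Algebraic actions that are multiply transitive in the usual sense are
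scarce, and none is $4$-transitive \cite{Kn}. The generic notion,
introduced by {\sc Popov} \cite{P}, is less restrictive. Affine and
projective frames show that the affine group of $K^{n-1}$ and, for
$n\geqslant 3$, the projective group of ${\bf P}^{n-2}$ are generically
sharply $n$-transitive.

Earlier work treats reductive groups in characteristic zero, or the
range where $n$ is about as large as $\dim X$. For $p=0$, the largest
degree of generic transitivity of each reductive group is found in
\cite{P}. A faithful transitive action that is generically
$(\dim X+2)$-transitive is that of the projective group on projective
space; see \cite{FM} for $p=0$ and \cite{KR} for all $p$. For results
on generic sharp transitivity in finite Morley rank, see \cite{BB},
\cite{AW}. We impose no relation between $n$ and $\dim X$, and no
condition on $p$.

For integers $d_1,\ldots,d_s\geqslant2$, where $s\geqslant0$, put
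$\mathbf d=(d_1,\ldots,d_s)$ and
\[
V(\mathbf d):=K^{d_1}\otimes\cdots\otimes K^{d_s},\qquad
H(\mathbf d):=\{t\,g_1\otimes\cdots\otimes g_s\mid
t\in K^\times,\ g_i\in\GL_{d_i}\}.
\]
For $s=0$ this means $V(\mathbf d)=K$ and $H(\mathbf d)=\Gm$.

\begin{theorem}\label{main1}
Let $n\geqslant 2$. Up to isomorphism of permutation groups, the
primitive generically sharply $n$-transitive actions are exactly the
following:
\begin{enumerate}
\item[\rm(i)] the action of $\PGL_{a+b}$ on the Grassmannian
$\Gr(a,a+b)$, where $1\leqslant a\leqslant b$ and
\begin{equation}\label{pell}
a^2-(n-2)ab+b^2=1;
\end{equation}
\item[\rm(ii)] the affine action of $V(\mathbf d)\rtimes H(\mathbf d)$
on $V(\mathbf d)$, where, for $m=n-1$,
\begin{equation}\label{markov}
1+\sum_{i=1}^s(d_i^2-1)=m\,d_1\cdots d_s.
\end{equation}
\end{enumerate}
\end{theorem}

In particular, the list does not depend on $p$. The isomorphisms are
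composed of bijective morphisms and their inverses, so for $p=0$ they
are isomorphisms of algebraic actions.

The proof also solves both equations. The solutions of \eqref{pell} are
the pairs of consecutive positive terms of the sequence $u_0=0$,
$u_1=1$, $u_{j+1}=(n-2)u_j-u_{j-1}$. For $m=1$, the only solution of
\eqref{markov} is the empty tuple. For $m\geqslant2$, the solutions are
the tuples obtained from $(m)$ by the substitutions
\begin{equation}\label{move}
d_i\longmapsto m\prod_{j\neq i}d_j-d_i,
\end{equation}
where all entries must stay positive and entries equal to $1$ may be
inserted or deleted. Table~1 shows the first cases.

\begin{center}
\begin{tabular}{c||l|l}
$n$ & Grassmannians in (i) & tuples $\mathbf d$ in (ii)\\ \hline
$2$ & none & the empty tuple\\
$3$ & $\Gr(1,2)$ & $(2),\ (2,3),\ (3,4),\ (2,3,11),\ldots$\\
$4$ & $\Gr(a,2a+1)$, $a\geqslant1$ &
$(3),\ (3,8),\ (8,21),\ (3,8,71),\ldots$\\
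$5$ & $\Gr(1,4),\ \Gr(3,11),\ \Gr(8,29),\ldots$ &
$(4),\ (4,15),\ (15,56),\ldots$
\end{tabular}

\smallskip Table 1
\end{center}

\begin{corollary}
The only primitive generically sharply $2$-transitive action is that of
the affine group of the line. For each $n\geqslant3$, there are
infinitely many primitive generically sharply $n$-transitive actions.
\end{corollary}

Series (ii) comes from the following result on linear groups.

\begin{theorem}\label{main2}
Let $H\subseteq\GL(V)$ be a closed connected irreducible subgroup, and
let $m\geqslant1$. The action of $H$ on $V^m$ is generically regular if
and only if $(H,V)$ is isomorphic to $(H(\mathbf d),V(\mathbf d))$ for
a solution $\mathbf d$ of \eqref{markov}.
\end{theorem}

For simple groups we can drop primitivity.

\begin{theorem}\label{main3}
If a simple algebraic group has a generically sharply $n$-transitive
action for some $n\geqslant2$, then it is of type ${\sf A}$.
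\end{theorem}

\begin{remark}
We do not classify the imprimitive actions of the remaining groups. A
list of all of them would have to include a list of all
finite-dimensional associative unital $K$-algebras $A$. Indeed,
$A^{n-1}\rtimes\GL_{n-1}(A)$ acts simply transitively on the open set
of affine frames of $A^{n-1}$, and the algebraic action determines
$A^{\rm op}$ as the commutant of its isotropy representation. Nor do we
treat the part of \cite[Problem~3]{BB} that concerns nonalgebraic
actions of finite Morley rank.
\end{remark}

\begin{remark}
For $p=0$, Theorem~\ref{main2} can also be extracted from the
classification of {\sc Sato} and {\sc Kimura} \cite{SK}; cf.\
\cite{BG}. Our proof uses their castling transform, which gives
\eqref{move}, but not their classification. Equations similar to
\eqref{markov} occur in connection with castling in \cite{Kat}. The
descent for Grassmannians is an instance of the reflections of quiver
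representations \cite{Kac}. Such a descent, due to {\sc Schofield}, is
used in \cite{P} to decide when $\Gr(a,N)^n$ has an open orbit.
\end{remark}

\section{\bf Conventions, notation, and quoted results}

Subgroups are closed and reduced. A {\it simple} group is a connected
semisimple group with irreducible root system. We write $P_{i,j,\ldots}$
for the standard parabolic subgroup obtained by deleting the simple
roots $\alpha_i,\alpha_j,\ldots$, in Bourbaki's numbering. The identity
component of $H$ is $H^0$, and $Z_G(S)$ is the centralizer of $S$
in~$G$.

Generic $n$-transitivity passes to smaller $n$, to equivariant images,
and to finite equivariant coverings. In particular, we may replace $X$
by its open orbit. Generic sharp $n$-transitivity implies that $G(K)$
acts faithfully and that $\dim G=n\dim X$.

We use two standard reductions without comment. If $Y\to G/F$ is
equivariant with irreducible fibers, then open $G$-orbits in $Y$
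correspond to open $F$-orbits in the fiber over the base point, with
the same stabilizers. If a normal subgroup $N$ of $G$ acts freely on a
dense open $G$-stable subset of $Y$ with geometric quotient $Z$, then
$G$ is generically regular on $Y$ if and only if $G/N$ is generically
regular on~$Z$.

Recall that a connected subgroup of a reductive group that lies in no
proper parabolic subgroup is reductive (Borel--Tits), that the quotient
of a reductive group by a reductive subgroup is affine, and that a
reductive group with a dense orbit in an affine variety has only one
closed orbit there. We need four further results.

\begin{fact}[{\cite[Theorem C]{R}}]\label{rich}
Let a reductive group $M$ act on an affine variety, and let $y$ be a
point fixed by a subtorus $S$ of $M$. Then $M\cdot y$ is closed if and
only if $Z_M(S)\cdot y$ is closed.
\end{fact}

\begin{fact}[{\cite[Theorem 3]{P} for maximal $P$, and \cite{D}
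otherwise}]\label{flags}
Let $p=0$, let $G$ be simple and not of type ${\sf A}$, and let $P$ be
a proper parabolic subgroup. If $G$ is generically $n$-transitive on
$G/P$ and $n\geqslant3$, then, up to conjugacy, $(G,P,n)$ occurs in
Table~$2$.
\end{fact}

\begin{center}
\begin{tabular}{l|l|c||c}
type of $G$ & $P$ & $n$ & $\dim G-n\dim G/P$\\ \hline
${\sf B}_l,{\sf C}_l$, $l\geqslant2$ & $P_1$ & $3$ & $(l-1)(2l-3)$\\
 & $P_l$ & $3$ & $l(l-1)/2$\\
${\sf D}_l$, $l\geqslant4$ & $P_1$ & $3$ & $(l-2)(2l-3)$\\
 & $P_{l-1},\ P_l$ & $3$ & $l(l+1)/2$\\
 & $P_{1,l-1},\ P_{1,l}$ & $3$ & $(l-2)(l-3)/2$\\
 & $P_{l-1,l}$, $l$ even & $3$ & $(l-2)(l-3)/2$\\
${\sf E}_6$ & $P_1,\ P_6$ & $3,\ 4$ & $30,\ 14$\\
${\sf E}_7$ & $P_7$ & $3$ & $52$
\end{tabular}

\smallskip Table 2
\end{center}

\begin{fact}[{\cite{L}; see \cite[Tables 1.2, 1.3]{GL}}]\label{small}
Let $S\subseteq\SL(V)$ be simple and irreducible, $N=\dim V$, and
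$c=\dim S$. If $c\geqslant2N-4$, then $S$ is $\SL(V)$, $\Symp(V)$, or
$\SO(V)$ $($with $N$ even if $p=2)$, or it occurs in Table~$3$.
\end{fact}

\begin{center}
{\small
\begin{tabular}{c||c|c|c|c|c|c|c|c|c|c|c}
$S$ & ${\sf A}_{r-1}$, $r\geqslant5$ & ${\sf A}_2$ & ${\sf B}_3$ &
${\sf B}_4$ & ${\sf D}_5$ & ${\sf D}_6$ & ${\sf G}_2$ & ${\sf G}_2$ &
${\sf F}_4$ & ${\sf E}_6$ & ${\sf E}_7$\\ \hline
$c$ & $r^2-1$ & 8 & 21 & 36 & 45 & 66 & 14 & 14 & 52 & 78 & 133\\
$N$ & $r(r-1)/2$ & 6 & 8 & 16 & 16 & 32 & 7 & 6 & 25, 26 & 27 & 56
\end{tabular}}

\smallskip Table 3
\end{center}

The group with $(c,N)=(21,8)$ lies in $\SO_8$. The group with
$(c,N)=(14,6)$ exists only for $p=2$ and lies in $\Symp_6$.

\begin{fact}[{\cite[\S1.1]{GL}}]\label{noreg}
Let $S\subseteq\SL(V)$ be simple and irreducible, and let
$0<k<\dim V$. If $\dim\Gr(k,V)\leqslant\dim S$, then every point of
$\Gr(k,V)$ has a nontrivial stabilizer in the image of $S$ in
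$\PGL(V)$.
\end{fact}

\section{\bf Properties of generically sharply transitive actions}

\begin{lemma}\label{basic}
Let $G$ be generically sharply $n$-transitive on $X=G/H$. Then
\begin{enumerate}
\item[\rm(i)] $H$ is connected;
\item[\rm(ii)] there is $g\in G$ with $g^n=1$ and $\dim Z_G(g)=\dim X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the open orbit in $X^n$.

(i) All points of $(G/H^0)^n$ over $\mathcal O$ have trivial
stabilizers, so their orbits are open. They therefore form one orbit,
which maps bijectively to $\mathcal O$. Hence $|H/H^0|^n=1$.

(ii) The shift $\sigma(x_1,\ldots,x_n)=(x_2,\ldots,x_n,x_1)$ commutes
with $G$ and preserves $\mathcal O$. Fix $x\in\mathcal O$ and define
$g$ by $gx=\sigma x$. Then $g^n=1$, so the set
$Y=\{y\in X^n\mid gy=\sigma y\}$ consists of all
$(z,gz,\ldots,g^{n-1}z)$ with $z\in X$. For $h\in G$, we have $hx\in Y$
if and only if $gh=hg$. Thus $Z_G(g)$ maps bijectively onto the
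nonempty open subset $Y\cap\mathcal O$ of $Y\simeq X$.
\end{proof}

\begin{lemma}\label{center}
Let a nontrivial connected reductive group $H$ act generically
regularly on an affine space $Y$, with a fixed point. Then $H$ has a
nontrivial central torus.
\end{lemma}

\begin{proof}
The open orbit is the quotient of $H$ by a finite subgroup scheme, so
it is affine. Its complement is nonempty, and hence is the zero set of
a nonconstant polynomial. This polynomial gives a nonconstant
invertible function on $H$. By Rosenlicht's theorem on units, $H$ has a
nontrivial character.
\end{proof}

For $p=0$, part (ii) of the next lemma is proved in \cite{P} by another
method.

\begin{lemma}\label{red}
Let $M$ and $M'$ be connected reductive subgroups of a connected
reductive group $L$, with a common maximal torus $S$. Assume that $M$
has a dense orbit in $L/M'$. Then
\begin{enumerate}
\item[\rm(i)] $S$ is a maximal torus of $L$;
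\item[\rm(ii)] if $M=M'$, then $M=L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $o$ be the base point of the affine variety $L/M'$. This variety
contains only one closed $M$-orbit.

(i) Every point of $Z_L(S)\cdot o$ is fixed by $Z_M(S)=S$, so it lies
in the closed orbit by Fact~\ref{rich}. A maximal torus of $M$ has
finitely many fixed points in any $M$-orbit. As $Z_L(S)$ is connected,
it fixes $o$. Therefore $Z_L(S)=Z_{M'}(S)=S$.

(ii) Now the closed orbit is $\{o\}$. If $M\neq L$, take a root
$\alpha$ of $L$ that is not a root of $M$, and put
$S_\alpha=(\ker\alpha)^0$. Then $Z_M(S_\alpha)=S$. By Fact~\ref{rich}
applied to $L$, the orbit $Z_L(S_\alpha)\cdot o$ is closed. It is
equivariantly homeomorphic to $Z_L(S_\alpha)/S$, the variety of ordered
pairs of distinct points of ${\bf P}^1$, where $S$ acts by dilations.
For $\lambda\in K\setminus\{0,1\}$, the $S$-orbit of $(1,\lambda)$ is
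closed and is not a point. Fact~\ref{rich} gives a second closed
$M$-orbit, a contradiction.
\end{proof}

\begin{lemma}\label{transfer}
Fact~{\rm\ref{flags}} holds for every $p$. Consequently, a simple group
$G$ not of type ${\sf A}$ is not generically sharply $n$-transitive on
$G/P$ for any parabolic subgroup $P$ and any $n\geqslant2$.
\end{lemma}

\begin{proof}
The split model of $(G/P)^n$ over $\mathbb Z$ is irreducible. The
dimension of the stabilizer is upper semicontinuous on it, being the
fiber dimension of the stabilizer group scheme along the identity
section. So an open orbit in characteristic $p$ gives one in
characteristic $0$. The second claim follows because
$\dim G>2\dim G/P$ and the last column of Table~2 is positive.
\end{proof}

\section{\bf Grassmannians}

\begin{proposition}\label{grass}
Let $1\leqslant a\leqslant b$ and $n\geqslant 2$. The group
$\PGL_{a+b}$ is generically sharply $n$-transitive on $\Gr(a,a+b)$ if
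and only if \eqref{pell} holds.
\end{proposition}

\begin{proof}
Equation \eqref{pell} is the equality of dimensions $(a+b)^2-1=nab$, so
it is necessary.

For $N\geqslant a\geqslant1$, call $(a,N)$ {\it good} if $\PGL_N$ is
generically regular on $\Gr(a,N)^n$. The pair $(1,1)$ is good. For
$a<N$, duality shows that $(a,N)$ is good if and only if $(N-a,N)$ is.

Put $E=(K^a)^{\oplus n}$ and $\Gamma=(\GL_a)^n$, and let
$a\leqslant N\leqslant na$. The group $(\GL_N\times\Gamma)/\Gm$ acts on
$\Hom(E,K^N)$. Its subgroup $\Gamma$ acts freely on the maps injective
on each summand, with quotient $\Gr(a,N)^n$. Its subgroup $\GL_N$ acts
freely on the surjective maps, with quotient $\Gr(na-N,E)$. Hence
$(a,N)$ is good if and only if $\Gamma/\Gm$ is generically regular on
$\Gr(na-N,E)$. Passing to annihilators replaces this Grassmannian by
$\Gr(N,E^*)$. Thus, if $N,N'\geqslant a$ and $N+N'=na$, then $(a,N)$ is
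good if and only if $(a,N')$ is.

Now let $(a,b)$ satisfy \eqref{pell}, and put $b'=(n-2)a-b$. Then
$bb'=a^2-1$, so $0\leqslant b'<a$, and $(b',a)$ also satisfies
\eqref{pell}. Since $(a+b)+(a+b')=na$, it suffices to show that
$(a,a+b')$ is good. If $b'=0$, this pair is $(1,1)$. Otherwise
$(b',a+b')$ is good by induction on $a+b$, and duality applies.
\end{proof}

Reversing this descent gives the solutions $(u_j,u_{j+1})$ described in
the Introduction.

\section{\bf Irreducible linear groups}\label{linear}

\begin{lemma}\label{gap}
Let $R\subseteq\SL(W)$ be connected and semisimple, possibly trivial,
and let $W$ be a direct sum of isomorphic simple $R$-modules. Put
$D=\dim W$. Then $R=\SL(W)$, or $R=\Symp(W)$ with $D\geqslant4$, or
$\dim R\leqslant D(D-1)/2$.
\end{lemma}

\begin{proof}
This is clear for trivial $R$. For simple irreducible $R$ it follows
from Fact~\ref{small}, since $2D-5\leqslant D(D-1)/2$. In the other
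cases $R\subseteq\SL_x\otimes\SL_y$, where $xy=D$ and $x,y\geqslant2$.
Then $\dim R\leqslant x^2+y^2-2\leqslant D^2/4+2\leqslant D(D-1)/2$.
\end{proof}

\begin{lemma}\label{forms}
Let $S\subseteq\GL(E)$ preserve a nondegenerate bilinear form $\beta$
that is alternating, or symmetric with $p\neq2$. Let $(W,\omega)$ be a
symplectic space with $4\leqslant D:=\dim W\leqslant\dim E$. Then
$\Gm\times S\times\Symp(W)$ has no dense orbit in $E\otimes W$.
\end{lemma}

\begin{proof}
For $x\in\Hom(W,E)\simeq E\otimes W$, define an operator $A_x$ on $W$
by $\omega(A_xw,w')=\beta(xw,xw')$. Let $\sigma_k(x)$ be the $k$th
elementary symmetric function of its eigenvalues. Split $W$ into
orthogonal symplectic planes $W_j$, and let $x$ map them onto mutually
orthogonal nondegenerate planes of $E$. Then $A_x$ is invertible and
preserves each $W_j$. So the $\sigma_k^D/\sigma_D^k$ are well defined
rational functions, and they are invariant. Multiply $x$ by $t$ on
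$W_1$ and by $t^{-1}$ on $W_2$. This keeps $\sigma_D$ fixed and gives
infinitely many characteristic polynomials. Hence one of these
invariants is not constant.
\end{proof}

For the rest of this section, fix $m\geqslant1$ and let
\[
V=V_1\otimes\cdots\otimes V_s,\qquad
H=\Gm\cdot(S_1\otimes\cdots\otimes S_s)\subseteq\GL(V),
\]
where each $S_i\subseteq\SL(V_i)$ is simple and irreducible. Call $S_i$
{\it full} if $S_i=\SL(V_i)$. Write $V^m=V_i\otimes W_i$, where
$W_i=K^m\otimes\bigotimes_{j\neq i}V_j$, and let $R_i\subseteq\SL(W_i)$
be the image of $\prod_{j\neq i}S_j$. Put
\[
d_i=\dim V_i,\quad D_i=\dim W_i,\quad c_i=\dim S_i,\quad e_i=\dim R_i.
\]
For any $i$, the equality $\dim H=\dim V^m$ reads
\begin{equation}\label{dim}
c_i+e_i+1=d_iD_i.
\end{equation}
If $S_i$ is full, it becomes
\begin{equation}\label{dimfull}
e_i=d_i(D_i-d_i).
\end{equation}

If $S_i$ is full and $d_i<D_i$, the {\it castling transform} at $i$
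\cite{SK} replaces $V_i$ by a space of dimension $D_i-d_i$ with its
special linear group, and every other $V_j$ by its dual. A factor of
dimension $1$ is omitted.

\begin{lemma}\label{castle}
The castling transform preserves \eqref{dim}. The group $H$ is
generically regular on $V^m$ if and only if the same holds for its
transform.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{dimfull}. The normal subgroup
$\GL(V_i)$ of $H$ acts freely on the tensors of rank $d_i$ in
$V_i\otimes W_i$, with quotient $\Gr(d_i,W_i)$. So $H$ is generically
regular on $V^m$ if and only if the image of $R_i$ in $\PGL(W_i)$ is
generically regular on $\Gr(d_i,W_i)\simeq\Gr(D_i-d_i,W_i^*)$. The
transform leads to the same condition.
\end{proof}

\begin{proposition}\label{nonfull}
If $H$ is generically regular on $V^m$ and $S_i$ is not full, then
$d_i\leqslant D_i$.
\end{proposition}

\begin{proof}
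Write $N,D,c,e$ for $d_i,D_i,c_i,e_i$, and assume that $D<N$.

{\it Step} 1. Suppose that $R_i=\SL(W_i)$; this includes the case
$D=1$. Factoring out $\GL(W_i)$, we see that the image of $S_i$ in
$\PGL(V_i)$ is generically regular on $\Gr(D,V_i)$. This contradicts
Fact~\ref{noreg}. Hence $D\geqslant2$, and Lemma~\ref{gap} gives
\begin{equation}\label{alt}
R_i=\Symp(W_i)\text{ with }D\geqslant4,\qquad\text{or}\qquad
e\leqslant D(D-1)/2.
\end{equation}
By \eqref{dim},
\begin{equation}\label{lower}
c\geqslant ND-D(D+1)/2-1.
\end{equation}
The right side is nondecreasing in the integer $D\leqslant N$. So
$c\geqslant2N-4$, and Fact~\ref{small} applies to $S_i$.

\smallskip
{\it Step} 2. Regard a point of $V^m$ as a $D$-tuple of vectors of
$V_i$. If $S_i=\Symp(V_i)$, every such tuple is fixed by a nontrivial
transvection, a contradiction.

Let $S_i=\SO(V_i)$. The values of the quadratic form and of its
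polarization on the tuple are $D(D+1)/2$ algebraically independent
$S_i$-invariants. General $S_i$-orbits have dimension $c$, so
$N(N-1)/2\leqslant ND-D(D+1)/2$. This means
$(N-D)(N-D-1)\leqslant0$, whence $D=N-1$. Then \eqref{dim} gives
$e=D(D+1)/2-1$, which contradicts \eqref{alt}. Thus $S_i$ is in
Table~3.

\smallskip
{\it Step} 3. If $D=2$, then $e=0$ and $c=2N-1$. No column of Table~3
satisfies this. If $D=3$, then either $e=0$ and $c=3N-1$, or
$R_i=\SO_3$, $p\neq2$, and $c=3N-4$. The only column satisfying one of
these equalities is $(c,N)=(14,6)$, and it requires $p=2$.

\smallskip
{\it Step} 4. If $D\geqslant4$, then $c\geqslant4N-11$ by
\eqref{lower}, so $(c,N)$ is $(14,6)$ or $(21,8)$. In the first case
$(D,e)$ is $(4,9)$ or $(5,15)$, against \eqref{alt}. In the second case
$e=8D-22$ with $4\leqslant D\leqslant7$, and \eqref{alt} forces $D=4$
and $R_i=\Symp_4$. As $S_i\subset\SO_8$, Lemma~\ref{forms} shows that
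there is no dense orbit.
\end{proof}

\begin{proposition}\label{reduced}
Assume that $s\geqslant1$ and that \eqref{dim} holds. Assume also that
$d_i\leqslant D_i$ for all $i$, and $2d_i\leqslant D_i$ whenever $S_i$
is full. Then $m=1$, $s=2$, $p=2$, and the two factors are $\Symp_6$
and its subgroup of type ${\sf G}_2$.
\end{proposition}

\begin{proof}
Arrange that $d_1\geqslant d_2\geqslant\cdots$, and put $N=d_1$,
$D=D_1$. If $s=1$, then $c_1+1=ND\geqslant N^2$. So $S_1$ is full and
$D=N$, which is excluded. Hence $s\geqslant2$. Put $d=d_2$ and
$q=D/d=m\,d_3\cdots d_s$. Then $q\geqslant2^{s-2}$.

\smallskip
{\it Step} 1. Let $q=1$. Then $m=1$, $s=2$, and $d=N=D$, so neither
factor is full. As $c_1+c_2=N^2-1$, Lemma~\ref{gap} shows that one
factor is $\Symp_N$ with $N\geqslant4$. The other has dimension
$N(N-1)/2-1\geqslant2N-4$. By Fact~\ref{small}, it corresponds to the
column $(14,6)$ of Table~3. This is the asserted case.

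\smallskip
{\it Step} 2. Let $q\geqslant2$. If $S_1$ is full, then
$d\leqslant N\leqslant D/2$, and so
\begin{equation}\label{e1}
e_1=N(D-N)\geqslant d(D-d)=(q-1)d^2.
\end{equation}
If $S_1$ is not full, then $d\leqslant N\leqslant D$ and
Lemma~\ref{gap} give
\begin{equation}\label{e2}
\begin{split}
e_1&\geqslant ND-\frac{N(N+1)}2-1\geqslant dD-\frac{d(d+1)}2-1\\
&=(q-1)d^2+\frac{d(d-1)}2-1.
\end{split}
\end{equation}
In both cases $(q-1)d^2\leqslant e_1\leqslant(s-1)(d^2-1)$, so $q<s$.
Since $q\geqslant\max(2,2^{s-2})$, we get $s=3$, $q=2$, $m=1$, and
$d_3=2$. Thus $D=2d$ and $e_1=c_2+3\leqslant d^2+2$.

\smallskip
{\it Step} 3. If $S_1$ is full, then $N=d$, and \eqref{e1} gives
$c_2=d^2-3$. No group allowed by Lemma~\ref{gap} has this dimension:
for $d=2$ it would be $1$, for $d=3$ it would be $6$, and for
$d\geqslant4$ it lies strictly between $d(d+1)/2$ and $d^2-1$.

If $S_1$ is not full, then $N\geqslant3$, and \eqref{e2} gives
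$d\leqslant3$. For $d=3$, both inequalities in \eqref{e2} are
equalities, so $(c_1,N)=(6,3)$. For $d=2$, we have $e_1=6$ and $D=4$,
so $(c_1,N)$ is $(5,3)$ or $(9,4)$. Each of these pairs contradicts
Lemma~\ref{gap}.
\end{proof}

\section{\bf Simple groups not of type ${\sf A}$}

As in \cite{P}, we study pairs of points through the Levi subgroup that
fixes two opposite points of a flag variety.

\begin{lemma}\label{minusone}
Let $G$ be a simple group whose Weyl group contains $-1$. If $G$ is
generically $2$-transitive on $G/H$, then $H$ is parabolic.
\end{lemma}

\begin{proof}
We may assume that $H$ is connected. Let $P=LU$ be minimal among the
parabolic subgroups containing $H$, with Levi subgroup $L$ and
unipotent radical $U$. The image $M$ of $H$ in $L$ is reductive. Choose
maximal tori $S\subseteq T$ of $M$ and $L$, and an element $w\in G$
that acts on $T$ by inversion. Denote conjugation by $w$ by a
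superscript minus. Then $L^-=L$, and $P^-$ is opposite to $P$. The
point $(P,wP)$ of $(G/P)^2$ has an open orbit and stabilizer $L$.
Therefore $L$ has a dense orbit in
\[
Y:=P/H\times P^-/H^-.
\]

It follows that $L$ has a dense orbit in $L/M\times L/M^-$. The torus
$S$ is maximal in both $M$ and $M^-$, so $S=T$ by Lemma~\ref{red}(i).
The roots of $M$ form a symmetric set, whence $M^-=M$. Now
Lemma~\ref{red}(ii) gives $M=L$.

Thus $H$ contains a maximal torus of $G$, and we may choose $T$, $L$,
and $w$ anew so that $T\subseteq H$. The group $H$ is generated by $T$
and the root subgroups $U_\alpha$ it contains. Since $H$ maps onto $L$,
we get $H=LU'$ with $U'=H\cap U$. So $Y=U/U'\times U^-/(U')^-$ is
affine, and its base point is fixed by $L$.

Suppose that $U'\neq U$. Take a root subgroup $U_\alpha\subseteq U$
with $U_\alpha\cap U'=1$. The orbit of the base point under the
unipotent group $U_\alpha\times U_{-\alpha}$ is closed in $Y$. It is
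homeomorphic to a plane on which $T$ acts with weights $\alpha$ and
$-\alpha$. The point $y=(1,1)$ of this plane has a closed $T$-orbit. It
is fixed by $(\ker\alpha)^0$, whose centralizer in $L$ is $T$. By
Fact~\ref{rich}, $L\cdot y$ is a second closed orbit in $Y$. This
contradiction shows that $H=P$.
\end{proof}

\begin{proposition}\label{DE}
A simple group $G$ of type ${\sf E}_6$, or of type ${\sf D}_l$ with
$l\geqslant5$ odd, has no generically sharply $n$-transitive action
with $n\geqslant2$.
\end{proposition}

\begin{proof}
Suppose that $X=G/H$ gives such an action. By Lemmas~\ref{basic}(i) and
\ref{red}(ii), $H$ is connected and not reductive, so it lies in a
proper parabolic subgroup. Lemma~\ref{transfer} applies to every proper
parabolic subgroup containing $H$.

\smallskip
{\it Step} 1. Let $G$ be of type ${\sf E}_6$. Then $n\leqslant4$ and
$n$ divides $78$, so $n=2$ or $3$. Let $g$ be as in
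Lemma~\ref{basic}(ii). For $n=2$, its conjugacy class has dimension
$39$, but conjugacy classes in $G$ have even dimension. For $n=3$, we
have $g^3=1$ and $\dim Z_G(g)=26$. If $p\neq3$, the Borel--de
Siebenthal algorithm shows that $Z_G(g)^0$ has type $3{\sf A}_2$,
${\sf A}_4+{\sf A}_1$, ${\sf D}_4$, ${\sf A}_5$, ${\sf D}_5$, or
${\sf E}_6$. Its dimension is then $24$, $28$, $30$, $36$, $46$, or
$78$. If $p=3$, the only unipotent class with centralizer of dimension
$26$ is the class ${\sf A}_3$ \cite[Chapter~22]{LS}, and its elements
have order $9$. So this case is impossible.

\smallskip
{\it Step} 2. Let $G$ be of type ${\sf D}_l$. Then $n\leqslant 3$ and
$n$ divides the odd number $l(2l-1)$, so $n=3$. By Table~2, up to an
automorphism of $G$, either $H\subseteq P_1$, or $P_l$ is minimal among
the parabolic subgroups containing $H$. Denote $P_1$, respectively
$P_l$, by $P=LU$, and let $M$ be the image of $H$ in $L$. As $U$ is
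abelian, $\Lie(H\cap U)$ is an $M$-submodule of $\Lie U$. Also
\[
\dim P/H=\dim L/M+\dim U/(H\cap U).
\]

\smallskip
{\it Step} 3. Let $P=P_l$. Then
$\dim P/H=l(2l-1)/3-l(l-1)/2=l(l+1)/6$. Up to isogeny, $L=\GL_l$ and
$M$ is irreducible on $K^l$. If $M$ does not contain the commutator
group of $L$, Lemma~\ref{gap} gives $\dim L/M\geqslant l(l+1)/2-1$,
which is too large. So $\dim L/M\leqslant1$, and $\Lie U$ is a simple
$M$-module of dimension $l(l-1)/2>l(l+1)/6$. Hence $U\subseteq H$ and
$\dim P/H\leqslant1$, a contradiction.

\smallskip
{\it Step} 4. Let $P=P_1$, so that $G/P$ is the quadric of singular
lines for a quadratic form $Q$ on $K^{2l}$. A general triple of such
lines is conjugate to
\[
Kv,\qquad Kv',\qquad K(v+u-Q(u)v'),
\]
where $v,v'$ is a hyperbolic pair, $u$ is orthogonal to both, and
$Q(u)\neq0$. We may assume that $P$ fixes $Kv$ and that $L$ fixes
$Kv'$. Let $C\subset L$ be the identity component of the stabilizer of
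the triple. Up to isogeny, $C$ is the stabilizer of $u$ in
$\SO_{2l-2}$, so it is simple of type ${\sf B}_{l-2}$. The product of
the orthogonal reflections in $v-v'$ and $u$ gives an element $w\in G$
that interchanges $Kv$ and $Kv'$ and centralizes $C$.

The group $G$ has an open orbit in $(G/MU)^2\times G/P$. The fiber over
our triple is $Y\times wY$, where $Y=L/M$. As $w$ centralizes $C$, the
group $C$ has a dense orbit in $Y\times Y$. By Lemma~\ref{minusone},
the dense $C$-orbit in $Y$ is complete. So $Y$ is complete, and $MU$ is
parabolic in $G$.

By Table~2, $MU$ is conjugate to $P_1$, $P_{1,l-1}$, or $P_{1,l}$.
Hence $\dim G/MU$ is $2(l-1)$ or $(l-1)(l+2)/2$, and the composition
factors of the $M$-module $\Lie U$ have dimension $2(l-1)$ or $l-1$.
Therefore $\dim X$ is divisible by $(l-1)/2\geqslant2$. But
$3\dim X=l(2l-1)$ is prime to $l-1$, a contradiction.
\end{proof}

\section{\bf Proofs of Theorems \ref{main1}--\ref{main3}}

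\begin{proof}[Proof of Theorem {\rm\ref{main2}}]
Let $H$ be generically regular on $V^m$. Being irreducible, $H$ is
reductive, and it contains the scalars by Lemma~\ref{center}. So it has
the form considered in Section~\ref{linear}, and \eqref{dim} holds. We
show by induction on $\dim V$ that all $S_i$ are full. This gives
$H=H(\mathbf d)$, and the equality of dimensions is then
\eqref{markov}.

There is nothing to prove if $s=0$. Let $s\geqslant1$. By
Lemma~\ref{forms}, the exceptional case of Proposition~\ref{reduced}
has no dense orbit. So Propositions~\ref{nonfull} and~\ref{reduced}
provide a full factor $S_i$ with $2d_i>D_i$. By \eqref{dimfull}, we
have $d_i\leqslant D_i$. If $d_i=D_i$, then $e_i=0$, so $s=1$ and we
are done. Otherwise the castling transform at $i$ lowers $\dim V$. By
Lemma~\ref{castle} and the induction hypothesis, all the other factors
are full.

Conversely, let $\mathbf d$ satisfy \eqref{markov}. If $s=0$, then
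$m=1$ and the claim is clear. If $s\geqslant1$,
Proposition~\ref{reduced} and \eqref{dimfull} give an index $i$ with
$D_i/2<d_i\leqslant D_i$. If $d_i=D_i$, then $\mathbf d=(m)$, and
$\GL_m$ acts simply transitively on the bases of $K^m$. Otherwise the
castling transform gives a smaller solution, and we conclude by
induction and Lemma~\ref{castle}.
\end{proof}

A solution with $s=1$ must be $(m)$, and a castling transform lowers
$s$ by at most one. So the above descent takes every nonempty solution
of \eqref{markov} to $(m)$, and such a solution exists only if
$m\geqslant2$. This justifies the description by the substitutions
\eqref{move}. For $m\geqslant 2$ there are infinitely many solutions,
since $md_1\cdots d_s-1$ may be appended to any of them.

\begin{proof}[Proof of Theorem {\rm\ref{main1}}]
The actions in (i) are primitive, because their point stabilizers are
maximal parabolic subgroups. Those in (ii) are primitive, because
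$H(\mathbf d)$ is irreducible and contains the scalars. They are
generically sharply $n$-transitive by Proposition~\ref{grass} and
Theorem~\ref{main2}.

Conversely, let $G$ be primitive and generically sharply $n$-transitive
on $X=G/H$. Then $H$ is connected and nontrivial, and it contains no
nontrivial normal subgroup of $G$. If the center $Z$ of $G$ were
nontrivial, then $G=ZH$ and $H$ would be normal. So $Z=1$; in
particular, $G$ is linear.

\smallskip
{\it Step} 1. Let $G$ be semisimple. By Lemma~\ref{red}(ii), $H$ is not
reductive, so it is a maximal parabolic subgroup. It then contains all
simple factors of $G$ but one, so $G$ is simple. By
Lemma~\ref{transfer}, $G$ has type ${\sf A}$, and
Proposition~\ref{grass} gives (i).

\smallskip
{\it Step} 2. If $G$ is not semisimple, it has a nontrivial connected
abelian normal subgroup $V$. Normal tori are central, so $V$ is
unipotent. We have $G=VH$, and $V\cap H$ is normal in $G$, hence
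trivial. Thus the permutation group $(G,X)$ is $(V\rtimes H,V)$. The
group $H$ acts faithfully on $V$ and generically regularly on
$V^{n-1}$. By the maximality of $H$, the only closed $H$-stable
subgroups of $V$ are $0$ and $V$.

Let $R$ be the unipotent radical of $H$. As $VR$ is nilpotent, $R$
fixes a nontrivial subgroup of $V$, and therefore all of $V$. So $H$ is
reductive. As a variety, $V^{n-1}$ is an affine space, and
Lemma~\ref{center} gives a nontrivial central torus $S$ of $H$.

\smallskip
{\it Step} 3. It remains to linearize the action on $V$. The
homomorphisms $V\to{\bf G}_a$ form a nonzero $H$-submodule of $K[V]$.
Choose a simple submodule $E$ of it. Evaluation is a nonzero
$H$-equivariant homomorphism $\varphi\colon V\to E^*$. Its kernel is a
proper $H$-stable subgroup, so $\varphi$ is injective. Hence $H$ acts
faithfully on $E^*$, and $S$ acts by a nontrivial character. The
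subgroup $\varphi(V)$ is therefore stable under all scalars. It is thus
a submodule, and $\varphi(V)=E^*$. Applying Theorem~\ref{main2} with
$m=n-1$ to the image of $H$ in $\GL(E^*)$, we obtain (ii).
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main3}}]
Let $G$ be simple and not of type ${\sf A}$. If its Weyl group contains
$-1$, then Lemmas~\ref{minusone} and~\ref{transfer} exclude a
generically sharply $n$-transitive action. Otherwise $G$ has type
${\sf E}_6$, or type ${\sf D}_l$ with $l\geqslant5$ odd, and
Proposition~\ref{DE} applies.
\end{proof}

\end{document}
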